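\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\nor}{{\rm nor}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\cv}{{\rm cv}}

\begin{document}

\title{Functions of several variables on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
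\subjclass{Primary 03E35; Secondary 03E02, 26A15, 28A20}

\begin{abstract}
We solve Shelah's problem on restrictions of arbitrary functions of several
real variables, for measure and for category, in all dimensions. In one
model
\begin{itemize}
\item every $f:\R^n\longrightarrow\R$ agrees with a Borel function on a
product of $n$ sets of full outer measure, and is covered by $n!$ Borel
functions on the $n$-th power of one such set.
\end{itemize}
In another model
\begin{itemize}
\item every $f:\R^n\longrightarrow\R$ is continuous on a product of $n$
everywhere non-meagre sets, and is covered by $n!$ continuous functions on
the injective $n$-tuples from one such set.
\end{itemize}
No large cardinals are used, and the continuum is $\aleph_{\omega+1}$.
Neither this value nor the number $n!$ can be lowered, and for $n=2$ the
covering functions in the first statement cannot be required to be
continuous.

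The first model is obtained with creatures which are finite probability
spaces, generated by rules with restricted memory.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the regularity which an arbitrary real function acquires
when its variables are confined to a suitable large set.

For one variable the subject begins with Blumberg \cite{Bl}: each
$f:\R\longrightarrow\R$ has a continuous restriction to a dense set. Larger
sets require forcing. Abraham, Rubin and Shelah \cite{ARS} obtained a model
in which the set can always be uncountable, and Shelah \cite{Sh473} one in
which it can be non-meagre. Ros{\l}anowski and Shelah \cite{RS} made it
non-null, answering a question which goes back to von Weizs\"acker
\cite{We}.

For two variables a single regular function does not suffice on a square, as
the characteristic function of a well-ordering shows.

\begin{definition}
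Functions $g_0,\ldots,g_{m-1}$ {\em cover $f$ on $W$} if
$f(\bar x)\in\{g_0(\bar x),\ldots,g_{m-1}(\bar x)\}$ for every $\bar x\in W$.
The set of injective $n$-tuples from $X$ is denoted by $X^{(n)}$.
\end{definition}

In \cite[\S0]{Sh473} Shelah posed the following problem, and called it ``the
right question''.
\begin{enumerate}
\item[$(**)$] Is it consistent that each $f:\R^2\longrightarrow\R$ is covered
by two continuous functions on the square of some non-meagre set? Of some
non-null set? What about $n$ variables, or all $n$ at once?
\end{enumerate}
The diagonal has to be left out when the covering functions are continuous,
because of $1/(x-y)$. The closest earlier result known to us is that of
Rabus and Shelah \cite{RaSh}, who obtained the case $n=2$ with an
{\em uncountable\/} set. Consistent partition relations with uncountable
homogeneous sets are treated in Shelah \cite{ShII}, \cite{Sh1258}. For
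products, Lambie-Hanson and Zucker \cite{LZ} showed that after adding enough
Cohen reals, each colouring of $\R^n$ with countably many colours is constant
on a product of somewhere dense sets. We answer all parts of $(**)$.

\begin{theorem}
\label{mainN}
If {\rm ZFC} is consistent, then it is consistent that
$\con=\aleph_{\omega+1}$ and for every $n\geq1$ and $f:\R^n\longrightarrow\R$:
\begin{enumerate}
\item $f$ agrees with a Borel function on a product
$X_0\times\dots\times X_{n-1}$ of sets of full outer measure;
\item $f$ is covered by $n!$ Borel functions on $X^n$, for some $X$ of full
outer measure.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{mainM}
If {\rm ZFC} is consistent, then it is consistent that
$\con=\aleph_{\omega+1}$ and for every $n\geq1$ and $f:\R^n\longrightarrow\R$:
\begin{enumerate}
\item the restriction of $f$ to some product $X_0\times\dots\times X_{n-1}$
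of everywhere non-meagre sets is continuous;
\item $f$ is covered on $X^{(n)}$ by $n!$ continuous functions
$X^{(n)}\longrightarrow\R$, for some everywhere non-meagre $X$.
\end{enumerate}
\end{theorem}

The next proposition shows that the measure half of $(**)$ is false if read
literally, which is why Borel functions appear in \ref{mainN}. It also shows
that $n!$ and $\aleph_{\omega+1}$ are optimal. The colouring in (3) is of a
classical kind; compare \cite[\S4]{LZ}.

\begin{proposition}
\label{limits}
Let $\cI$ be the null ideal or the meagre ideal, and let $n\geq1$.
\begin{enumerate}
\item Some Borel $f:\R^2\longrightarrow\R$ is not covered by finitely many
continuous functions on $X^{(2)}$ for any non-null $X$.
\item Some $f:\R^n\longrightarrow\R$ is not covered by fewer than $n!$ Borel
functions on $X^{(n)}$ for any $X\notin\cI$.
\item If $\con\leq\aleph_n$, then some $f:\R^n\longrightarrow\R$ is not
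covered by finitely many Borel functions on $X^{(n)}$ for any $X\notin\cI$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call sets outside $\cI$ positive, and fix a well-ordering of $\R$. Shrinking
a positive set $X$, we may assume that its proper initial segments are in
$\cI$. Let $C\supseteq X$ be a Borel hull of $X$. Choosing points one at a
time by the Fubini or Kuratowski--Ulam theorem, we see that
\begin{enumerate}
\item[$(\oplus)$] each positive Borel subset of $C^m$ contains members of
$X^{(m)}$ with each of the $m!$ order patterns.
\end{enumerate}

(1) Partition $\R$ into Borel sets $C_i$ ($i<\omega$), each of positive
measure in every interval, and let $f(x,y)=i$ when $x-y\in C_i$. Take
distinct $x,y\in X$ all of whose neighbourhoods meet $C$ in positive measure.
For bounded neighbourhoods $I,J$ of $x,y$, the convolution
$1_{C\cap I}*1_{-(C\cap J)}$ is continuous and non-zero. So $f$ takes each
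value $i$ on a positive subset of $(C\cap I)\times(C\cap J)$. By $(\oplus)$,
$(x,y)$ is a limit of points of $X^{(2)}$ at which $f=i$. Finitely many
continuous functions covering $f$ would therefore take all values $i$ at
$(x,y)$.

(2) Let $f(\bar x)$ code the order pattern of $\bar x$. Given fewer than $n!$
Borel functions, there is a code which all of them omit on a positive Borel
subset of $C^n$. Apply $(\oplus)$.

(3) On a set of size at most $\aleph_n$ there is a colouring $e$ of $n$-sets
by $\omega_1$ which is not constant on the transversals of any $n$ disjoint
pairs. For $n=1$ use an injection. In the inductive step, order the set in
type at most $\omega_n$ and let $e(u)=e_\beta(u\setminus\{\beta\})$, where
$\beta=\max u$ and $e_\beta$ is such a colouring of the predecessors of
$\beta$. Let $Z=\{z_\xi:\xi<\omega_1\}$, where the real $z_\xi$ codes a
well-ordering of type $\omega+\xi$, and put $f(\bar x)=z_{e(\bar x)}$.

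Suppose that finitely many Borel functions cover $f$ on $X^{(n)}$. A
coanalytic set is the union of a Borel set and a member of $\cI$. So, by the
boundedness theorem, outside a member of $\cI$ these functions take countably
many values in $Z$. Hence they take finitely many values in $Z$ on some
positive Borel $B\subseteq C^n$. For each $l$, the arrays
$\langle x_{ij}:i<n,\ j<l\rangle$ with all transversals in $B$ form a
positive set (look at a box in which $B$ is comeagre, or has density close to
$1$). By $(\oplus)$ there is such an array of distinct points of $X$. For
large $l$ the finite product Ramsey theorem contradicts the choice of $e$.
\end{proof}

Thus $(**)$ fails whenever $\con\leq\aleph_2$, in particular in the models of
\cite{Sh473} and \cite{RS}, and countable support iteration is not available.
We use a single forcing whose coordinates are subsets of $\kappa$ of size at
most $\aleph_1$. The coordinate $S$ may depend only on coordinates included
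in $S$. This gives enough symmetry to read the values of $f$ uniformly on a
large family of tuples. One coordinate above all these readings then supplies
a random table from which they can be computed.

Several ideas are borrowed. A random table with a few prescribed entries is
the idea behind the measured creatures of \cite{RS}. Halving is from
\cite{RS470}; see also Kellner and Shelah \cite{KS}. Restricted memory and
higher-dimensional $\Delta$--systems are used in \cite{ShII} and \cite{RaSh},
and our templates develop the tree of conditions in \cite[\S3]{RaSh}.
Indexing random seeds by tuples follows the Aldous--Hoover representation of
exchangeable arrays. The main new point is Lemma \ref{plant} (and its
counterpart \ref{plantM}), which adjoins almost any prescribed point to an
infinite homogeneous set.

Sections 2 and 3 introduce the forcing for measure, and Section 4 the
templates. Theorem \ref{mainN} is proved in Section 5, where we also answer
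the question on extremal extensions of Lebesgue measure left open in
\cite{RS}. Theorem \ref{mainM} is proved in Section 6.
\medskip

\noindent{\bf Notation:}\quad A stronger condition is the larger one.
\begin{enumerate}
\item The ground model $\bV$ satisfies GCH, and $\kappa=\aleph_{\omega+1}$.
``Almost all $k$'' means all but finitely many $k<\omega$.
\item A {\em site\/} is a non-empty $S\subseteq\kappa$ with $|S|\leq\aleph_1$.
A family of sites is {\em closed\/} if it contains all non-empty subsets of
its members.
\item Our conditions will consist of data attached to sites. For a closed
family $\cC$, $p\rest\cC$ keeps the data at sites in $\cC$. For
$Z\subseteq\kappa$, $p\rest Z$ keeps the data at sites included in $Z$.
Injections between subsets of $\kappa$ act on conditions by renaming sites.
\end{enumerate}

\section{Creatures with memory}
By recursion on $k$ define
\[D_k=(k+1)\prod_{j<k}T_j(K_j),\qquad K_k=2^{(k+1)D_k},\qquad
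N_k=2^{k+2}K_k,\]
where $T_k(c)=N_k$ for $0\leq c<1$ and $T_k(c+1)=2^{T_k(c)}$. Until Section 6
our reals are the points of $\A=\prod_kN_k$, with the product measure. For
$E\subseteq\A$ let $E(k)=\{a(k):a\in E\}$.

For integers $n,M\geq1$, let $\cY_k(n,M)$ be the set of {\em tables\/}
$y=(\pi_y,\xi_y)$, where $\pi_y$ is a permutation of $N_k$ and
$\xi_y:N_k^{\leq n}\longrightarrow M$. For $I\subseteq N_k$ put
$y\rest I=(\pi_y\rest I,\ \xi_y\rest I^{\leq n})$. Note that
$y\rest\emptyset$ retains the value of $\xi_y$ at the empty tuple.

The site $\{\alpha\}$ has one {\em variable\/} $r_\alpha$. Any other site $S$
has a variable $Y_S$ and {\em switches\/} $t_{S,a}$ for $a\in\A$. A
{\em domain\/} is a countable set of variables which contains $Y_S$ whenever
it contains a switch at $S$. An {\em assignment at level $k$} gives values in
$N_k$ to the $r_\alpha$, values in $\bigcup_{n,M}\cY_k(n,M)$ to the $Y_S$, and
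values $0,1$ to the switches.

\begin{definition}
\label{rule}
Fix a level $k$ and a domain. A {\em rule\/} at a site $S$ has finitely many
{\em inputs}, which are variables at sites properly included in $S$, and a
finite non-empty set of {\em seeds}, taken with the uniform probability. From
any values of the inputs and any seed it computes values of all the variables
of the domain at $S$. We allow three kinds of rules.
\begin{enumerate}
\item {\em Constant\/} rules have no inputs and one seed.
\item The {\em active\/} rule at $\{\alpha\}$ has $N_k$ as its set of seeds,
and $r_\alpha$ is the seed.
\item An {\em active\/} rule at a site with $|S|>1$ comes with $n,M$ and a
finite {\em exceptional set\/} $E\subseteq\A$ on which $a\mapsto a(k)$ is
injective. It always gives $Y_S\in\cY_k(n,M)$, and:
\begin{enumerate}
\item[(a)] for any given values of the inputs, the probability of $Y_S=y$, for
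$y\in\cY_k(n,M)$, depends only on $y\rest E(k)$;
\item[(b)] for each switch $t_{S,a}$ of the domain with $a\notin E$ there is
$y_a\in\cY_k(n,M)$ such that every output with $t_{S,a}=1$ has $Y_S=y_a$.
\end{enumerate}
\end{enumerate}
A {\em system\/} $\fs$ has a rule at each site of its domain, only finitely
many of them active. Its {\em size\/} is the product of the numbers of seeds.
Running the rules with independent seeds gives a random assignment, whose
distribution is the {\em law\/} of $\fs$. The finite set of its possible
values is $\pos(\fs)$.
\end{definition}

\begin{lemma}
\label{graft}
\begin{enumerate}
\item Let $\fs,\ft$ be systems and let $\cC$ be closed. Assume that the law of
$\fs\rest\cC$ is a marginal of the law of $\ft$, and that no site of $\fs$
outside $\cC$ is a site of $\ft$. Adding to $\ft$ the rules of $\fs$ outside
$\cC$ gives a system whose law has both laws as marginals.
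\item Let $|S|>1$, and let all sites of $\fs$ be properly included in $S$. On
a finite uniform probability space $\Omega$, let $X$ have the law of $\fs$,
and let $Z$ be a random assignment to a domain at $S$. Suppose that
\ref{rule}(3) holds for $Z$, with the probabilities in {\rm (a)} conditioned
on any value of $X$. Then $\fs$ and some active rule at $S$, with $|\Omega|!$
seeds and the same exceptional set, produce the law of $(X,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The added variables are the same function as before of the variables of
$\fs\rest\cC$ and of independent seeds.

(2) Take finitely many inputs which separate the values of $X$. Conditional
probabilities of $Z$ have denominators at most $|\Omega|$, so $|\Omega|!$
seeds realize them. Treat impossible values of the inputs like a fixed
possible one.
\end{proof}

The operation in (1) will be called {\em grafting}.

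\begin{definition}
\begin{enumerate}
\item A {\em creature\/} at level $k$ is a system with a {\em window\/}
$[c,d]\subseteq[0,\infty)$, such that its size is at most $T_k(c)$ and all
its exceptional sets have at most $c$ elements. Its norm is
$\log_2(1+d-c)/D_k$.
\item For creatures, $\fs\leq\ft$ means that the law of $\fs$ is a marginal
of that of $\ft$, and the window of $\ft$ is included in that of $\fs$.
\item A {\em trivial extension\/} of a creature keeps the window and the old
rules, adds sites with constant rules, and adds switches at old sites $S$,
each defined as the indicator of $Y_S=y$ for some table $y$.
\end{enumerate}
\end{definition}

A trivial extension is a creature, and a union of a countable chain of trivial
extensions is a trivial extension. Any one assignment to a larger domain which
extends a member of $\pos(\fs)$ is possible for some trivial extension of
$\fs$.

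\begin{definition}
A {\em network\/} is a sequence $p=\langle p(k):k<\omega\rangle$ of creatures
at the successive levels, with a common domain $A_p$, such that each site is
active at almost all levels, almost all windows are included in $[0,K_k]$, and
$\nor(p(k))\to\infty$. We let $[p]=\prod_k\pos(p(k))$, and $\mu_p$ is the
product of the laws. We write
\begin{itemize}
\item $p\leq^*q$ if $p(k)\leq q(k)$ for almost all $k$;
\item $p\leq_mq$ if $p(k)\leq q(k)$ for all $k$, and the extension is trivial
for $k<m$.
\end{itemize}
\end{definition}

Two simple operations will be used repeatedly. First, if $p\leq^*q$ and $m$ is
large, we may replace $q(k)$ for $k<m$ by trivial extensions of $p(k)$. This
{\em splicing\/} gives a network $q'\geq_mp$.

Second, suppose that we build new systems from a network with windows
$[c_k,d_k]$, each site being active at almost all levels. Assume that for some
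constant $C$ and almost all $k$ their sizes are at most $T_k(c_k+C)$ and their
exceptional sets have at most $c_k+C$ elements. They become a network if we
use the windows $[c_k+C,d_k]$ for large $k$, and any admissible windows at the
remaining levels. We then say that the construction has {\em bounded cost}. A
fixed number of products, powers and factorials of numbers $\leq T_k(c_k)$
stays within such a bound.

\begin{lemma}
\label{fusion}
Let $m_0<m_1<\dots$, let $p_j\leq_{m_j}p_{j+1}$, and assume
$\nor(p_{j+1}(k))\geq j$ for $k\geq m_j$. Then there is a limit network $q$
with $p_j\leq_{m_j}q$ for all $j$.
\end{lemma}

\begin{proof}
At each level the extensions are eventually trivial; take their union. For
$m_j\leq k<m_{j+1}$ the window of $q(k)$ is that of $p_{j+1}(k)$, so the norms
tend to infinity. The variable $r_\alpha$ or $Y_S$ at a site of $p_j$ is
non-constant at almost all levels, by \ref{rule}(3)(a) and $K_k\leq N_k-2$. So
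the site is active at these levels in $q$.
\end{proof}

\section{The Forcing}

\begin{definition}
A condition in $\bP$ is a pair $(p,B)$, where $p$ is a network and
$B\subseteq[p]$ is Borel with $\mu_p(B)>0$. We let $(p,B)\leq(q,B')$ if
$p\leq^*q$ and $x\rest A_p\in B$ for all $x\in B'$. For $Z\subseteq\kappa$,
$\bP_Z$ consists of the conditions whose sites are included in $Z$.
\end{definition}

If $p\leq^*q$, then $\mu_p$--null subsets of $[p]$ pull back to $\mu_q$--null
sets, since the marginals agree outside finitely many finite factors. A
generic filter $G$ determines a sequence $x_G$ of assignments to the variables
occurring in $G$. Any site $\{\alpha\}$ can be added at bounded cost, so we
have names $\dot r_\alpha$ for points of $\A$. They are forced to be distinct.

Say that $G$ {\em uses\/} $p$ if $p\leq^*q$ for some $(q,B')\in G$. In that
case, for Borel $B\subseteq[p]$ coded in $\bV$,
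\begin{equation}
\label{point}
x_G\rest A_p\in B\quad\Longleftrightarrow\quad \mu_p(B)>0\mbox{ and }(p,B)\in G.
\end{equation}
Indeed, by density we may take $B'$ compact and projecting either into $B$ or
into its complement. Then $x_G\rest A_q\in B'$, and the inclusion is absolute.

Fix $Z\subseteq\kappa$. In the next two statements all sites are included in
$Z$. For an open $\cD\subseteq\bP_Z$, let $\cv_\cD(p)$ be the largest
$\mu_p$--measure of a countable union of sets $B$ with $(p,B)\in\cD$. This
number does not decrease along $\leq_0$, and is not affected by a change of
finitely many windows.

\begin{lemma}
\label{halving}
Let $\cD$ be open and $\nor(p(k))\geq L+1$ for $k\geq m$. There is $q\geq_mp$
such that $\nor(q(k))\geq L$ for $k\geq m$, and
\[\cv_\cD(q')\leq\cv_\cD(q)+1/D_m\quad\mbox{for all }q'\geq_mq.\]
\end{lemma}

\begin{proof}
Starting with $p_0=p$, we choose $p_i\geq_mp$ with norms at least $L+1-i/D_m$
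at levels $k\geq m$. Let $p_i^-$ be $p_i$ with the windows at these levels
replaced by their lower halves. This lowers the norms by at most $1/D_m$. If
$p_i^-$ has the displayed property, stop. Otherwise take a counterexample
$q'\geq_mp_i^-$, and $m'\geq m$ from which on $q'$ has norms at least $L+1$.
Obtain $p_{i+1}$ from $q'$ by replacing, for $m\leq k<m'$, the window of
$q'(k)$ with the upper half of the window of $p_i(k)$. Left endpoints do not
decrease, so these are creatures, and the bound on the norms is maintained.

Each such step increases $\cv_\cD$ by more than $1/D_m$. So we stop at some
$i<D_m$, and $q=p_i^-$ works.
\end{proof}

\begin{theorem}
\label{reading}
Let $\cD_i\subseteq\bP_Z$ ($i<\omega$) be open dense, let $L\geq0$, and assume
$\nor(p(k))\geq L+1$ for $k\geq m$. There is $q\geq_mp$ with
$\nor(q(k))\geq L$ for $k\geq m$ and $\cv_{\cD_i}(q)=1$ for all $i$.
\end{theorem}

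\begin{proof}
Let $p_0=p$ and $m_0=m$. Choose increasing $m_j$ so that $p_j$ has norms at
least $L+j+1$ from $m_j$ on, and obtain $p_{j+1}\geq_{m_j}p_j$ from
\ref{halving}, treating each $\cD_i$ infinitely often. Let $q$ be the limit.

Suppose that $\cv_\cD(q)<1$ for $\cD=\cD_i$. Let $B$ be the complement of a
union attaining $\cv_\cD(q)$, and take $(q^*,B^*)\geq(q,B)$ in $\cD$. There is
$\varepsilon>0$ such that, for every $l$, each member of
$\prod_{k<l}\pos(q(k))$ has probability at least $\varepsilon(l+1)/D_l$. This
is because almost every $q(k)$ has size at most $T_k(K_k)$.

Let $l=m_j$ for a large stage $j$ at which $\cD$ was treated. Pick
$s\in\prod_{k<l}\pos(q^*(k))$ such that the section $B^*_s$ has measure at
least $\mu_{q^*}(B^*)$. Splice $q$ and $q^*$ at $l$ to get $q'\geq_lq$ for
which $s$ is possible. Then $(q',\{s\}\times B^*_s)$ is stronger than
$(q^*,B^*)$, so it is in $\cD$, and its set projects into $B$. Hence
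\[\cv_\cD(q')\geq\cv_\cD(q)+\mu_{q^*}(B^*)\frac{\varepsilon(l+1)}{D_l}
>\cv_\cD(p_{j+1})+\frac1{D_l}.\]
As $q'\geq_lp_{j+1}$, this contradicts the choice of $p_{j+1}$.
\end{proof}

If the members of $\cD_i$ decide $\dot\tau(i)$, where $\dot\tau$ names an
element of $\omega^\omega$, then by \eqref{point} there is a Borel function $F$
such that $(q,[q])$ forces $\dot\tau=F(x_G\rest A_q)$. We say that $q$
{\em reads\/} $\dot\tau$ by $F$.

\begin{corollary}
\label{cardinals}
\begin{enumerate}
\item $\bP$ preserves $\aleph_1$, is $\aleph_3$--cc, and forces
$\con=\kappa=\aleph_{\omega+1}$.
\item Conditions of $\bP_Z$ which are compatible in $\bP$ are compatible in
$\bP_Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \ref{reading}, each countable set of ordinals in the extension is
included in a countable set from $\bV$. The union of the sites of a condition
has size at most $\aleph_1$. So by GCH and the $\Delta$--system lemma, among
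$\aleph_3$ conditions there are two which are isomorphic by a map fixing the
intersection $Z$ of these unions pointwise. Putting their rules together has
bounded cost. In the resulting measure the two copies are conditionally
independent and identically distributed, given the variables at sites included
in $Z$. Hence the two copies of the positive set meet in positive measure, and
the conditions are compatible. Finally there are $\kappa$ pairs $(q,F)$, and
$\kappa$ distinct reals $\dot r_\alpha$.

(2) Take a common extension $(q,B)$ with $B$ compact, and use $q\rest Z$ with
the projection of $B$.
\end{proof}

\section{Templates}
We need a form of the $\Delta$--system lemma for $n$-sets. Lemmas of this kind
are due to Shelah (see \cite{ShII}); we include a proof. For a finite linearly
ordered set $u$, let $u[J]$ be the set of its elements at the positions in $J$.

\begin{lemma}
\label{delta}
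For $u\in[\kappa]^n$ let $e_u:\omega_2\longrightarrow\kappa$ and
$\chi(u)<\omega_3$. There are a set $H\subseteq\kappa$ of type
$\omega_1\cdot n$, sets $Z_m$ ($m\leq n$), an injection
$\iota:\bigcup_{m\leq n}[H]^m\times Z_m\longrightarrow\kappa$, and
$J_\zeta\subseteq n$, $z_\zeta\in Z_{|J_\zeta|}$ ($\zeta<\omega_2$), such that
$\chi$ is constant on $[H]^n$ and
\[e_u(\zeta)=\iota(u[J_\zeta],z_\zeta)\quad\mbox{for all }u\in[H]^n,\
\zeta<\omega_2.\]
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Rado theorem choose $H$ on which $\chi$ is constant and the
truth of $e_u(\zeta)=e_v(\zeta')$ depends only on $\zeta,\zeta'$ and the order
pattern of $(u,v)$. The same patterns define an equivalence relation on
$[{\mathbb Q}]^n\times\omega_2$, invariant under the automorphisms of
$({\mathbb Q},<)$. The pointwise stabilizers of two finite sets of rationals
generate the pointwise stabilizer of their intersection (see
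\cite[\S4.5]{Je}). So there is a least finite set whose pointwise stabilizer
fixes the class of $(u,\zeta)$. It has the form $u[J_\zeta]$. The class is
determined by this set and by its orbit $z_\zeta$, and determines both. Thus
the displayed formula defines a partial injection $\iota$. Give it new,
distinct values at the remaining arguments.
\end{proof}

Fix $n\geq1$, a name $\dot f$ for a function $\A^n\longrightarrow\omega^\omega$,
and a condition $(p^*,B^*)$. Let $Z^*$ be the union of the sites of $p^*$.
Write $\dot r_u=\langle\dot r_\alpha:\alpha\in u\rangle$; tuples indexed by
ordinals are always listed in increasing order of the indices.

For $u\in[\kappa\setminus Z^*]^n$ and $i<\omega$ choose a maximal antichain
deciding $\dot f(\dot r_u)(i)$. Let $e_u$ be an injection which lists first
$u$, then $Z^*$ in a fixed order, and whose range includes all the sites of
these antichains. Let $\chi(u)$ code the pull-backs of the antichains under
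$e_u$, with the values decided. Apply \ref{delta} in $\kappa\setminus Z^*$, and
for $u\in[H]^{\leq n}$ put
\[S_u=\{\iota(w,z):w\subseteq u,\ z\in Z_{|w|}\}.\]
Then $Z^*\subseteq S_\emptyset$, $S_u\cap S_v=S_{u\cap v}$ and $S_u\cap H=u$
(note that $\alpha=\iota(\{\alpha\},z_0)$). If $|u|=|v|$, the increasing
bijection from $u$ to $v$ extends through $\iota$ to a bijection
$h_{u,v}:S_u\longrightarrow S_v$. For $|u|=n$ it carries the antichains for $u$
to those for $v$, preserving the values decided.

The {\em block of $u$} consists of the sites which are included in $S_u$ but
not in $S_w$ for any $w\subsetneq u$. Distinct blocks are disjoint. A
{\em label\/} is an injection $\sigma:u\longrightarrow\A$ with
$u\in[H]^{\leq n}$. We put
$\sigma|\ell=\langle\sigma(\alpha)\rest\ell:\alpha\in u\rangle$, and call
$\sigma$ {\em $\ell$--split\/} if this tuple is injective.

\begin{definition}
A {\em template\/} assigns to each label $\sigma:u\longrightarrow\A$ a network
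$p^\sigma$, with sites included in $S_u$, so that
$p^\sigma\rest S_w=p^{\sigma\rest w}$ for $w\subseteq u$, and $h_{u,v}$ carries
$p^\sigma$ to $p^{\sigma\circ h_{v,u}}$. In particular all $p^\sigma$ have the
same windows.
\end{definition}

Fix $u_0\in[H]^n$. List as $\bar\eta_j$ ($j<\omega$) all injective $n$-tuples
of initial segments of points of $\A$ having a common length $\ell_j$, so that
$\ell_j$ is non-decreasing.

\begin{proposition}
\label{template}
There are templates $\langle p^\sigma_j\rangle_\sigma$ ($j<\omega$) and
$\langle p^\sigma\rangle_\sigma$, increasing integers $m_j$, networks $q_j$ and
Borel functions $F_j$ such that, for each label $\sigma$ with domain $u$:
\begin{enumerate}
\item $p^*\leq^*p_0^\sigma$, and $p_0^\sigma$ consists of the rules of $p^*$
and, at every level, the active rules at $\{\alpha\}$ for $\alpha\in u$;
\item $p_j^\sigma$ depends only on $u$ and $\sigma|\ell_j$;
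\item if $\sigma$ is $\ell_j$--split, then
$p_j^\sigma\leq_{m_j}p^\sigma_{j+1}$, and $p^\sigma$ is the limit of the
sequence from $j$ on;
\item if $\sigma|\ell_j=\bar\eta_j$, then $h_{u_0,u}(q_j)\leq_0p^\sigma$, and
$h_{u_0,u}(q_j)$ reads $\dot f(\dot r_u)$ by the copy of $F_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (1) has bounded cost. Given the $j$-th template, choose a large $m_j$
from which on its norms are at least $j+2$. Let $\tau$ be a label on $u_0$ with
$\tau|\ell_j=\bar\eta_j$. By \ref{cardinals}(2), for each $i$ the conditions
stronger than a member of the $i$-th antichain for $u_0$ are dense in
$\bP_{S_{u_0}}$. Apply \ref{reading} to these sets and get
$q_j\geq_{m_j}p_j^\tau$, with norms at least $j+1$ from $m_j$ on, and a reading
$F_j$. The copies of $q_j$ read as stated in (4), since $h_{u_0,u}$ preserves
the antichains.

Call a label $\sigma$ on $w$ {\em updated\/} if
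$\sigma|\ell_j=(\tau\rest w')|\ell_j$ for some $w'\subseteq u_0$. Such a $w'$
is unique. In this case replace the variables and rules of $p_j^\sigma$ in the
block of $w$ with the $h_{w',w}$--copy of those of $q_j$ in the block of $w'$.
For other labels keep the old ones. Restrictions of updated labels are updated,
so all inputs exist, and we have defined the systems of $p_{j+1}^\sigma$
coherently.

Below $m_j$ all the changes are trivial extensions. At a level $k\geq m_j$, let
$[c,d]$ be the window of $q_j(k)$. Each of the at most $2^n$ blocks has size at
most $T_k(c)$, and $T_k(c)^{2^n}\leq T_k(c+1)$ as $m_j$ is large. So we may use
the window $[c+1,d]$, whose norm is at least $j$.

Let $\sigma$ be $\ell_j$--split. The blocks of those $w$ for which
$\sigma\rest w$ is updated form a closed family $\cC$. As $\sigma$ is split,
$w\mapsto w'$ is injective on these sets, and the maps $h_{w,w'}$ combine into
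a single injection. It carries the rules of $p_j^\sigma\rest\cC$ and of
$p_{j+1}^\sigma\rest\cC$ to the restrictions of $p_j^\tau$ and of $q_j$ to one
closed family. So the former law is a marginal of the latter, and
\ref{graft}(1) gives $p_j^\sigma\leq_{m_j}p_{j+1}^\sigma$. Every label is
eventually split, and \ref{fusion} provides the limits.
\end{proof}

\section{The first model: sets of full outer measure}
We keep the notation of Section 4. Let $H_0<\dots<H_{n-1}$ be the consecutive
parts of $H$ of type $\omega_1$. Using CH, enumerate $\A$ without repetitions as
$\langle a_\alpha:\alpha\in H\rangle$ so that each $\{a_\alpha:\alpha\in H_i\}$
meets every perfect set. For $u\in[H]^{\leq n}$ let $\sigma_u$ be the label
$\alpha\mapsto a_\alpha$ on $u$, and let $p_u=p^{\sigma_u}$. Let $S^*$ be the
union of $H$ and of all the sites of all $p_u$. It is a site which belongs to no
block. Write $Y$ for $Y_{S^*}$ and $t_\alpha$ for $t_{S^*,a_\alpha}$.

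We first explain how a table simulates the template. Let $M_k=T_k(c_k)!$, where
$c_k$ is the left endpoint of the $k$-th window of the template, and let
$\cY_k=\cY_k(n,M_k)$. Consider a label $\sigma$ on $u$, and the active sites of
$p^\sigma(k)$ in the block of $u$, omitting the site $\{\alpha\}$ if
$u=\{\alpha\}$. Fix a map with fibres of equal size from $M_k$ onto the product
of their sets of seeds. Let it depend only on that product, up to the maps
$h_{u,v}$. In this way one member of $M_k$ serves as a seed for the whole block.

For $y\in\cY_k$, the {\em ideal assignment\/}
$\hat x^\sigma_k(y)\in\pos(p^\sigma(k))$ is the result of running $p^\sigma(k)$
with
\[r_\alpha=\pi_y(\sigma(\alpha)(k))\quad(\alpha\in u)\]
and with the seed $\xi_y(\langle\sigma(\alpha)(k):\alpha\in w\rangle)$ in the
block of each $w\subseteq u$. Here we use that the sites $\{\alpha\}$ are active
at all levels. Clearly $\hat x_k^\sigma(y)$ extends $\hat x_k^{\sigma\rest w}(y)$.

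If $y$ is uniform in $\cY_k$, then $\hat x_k^\emptyset(y)$ has the law of
$p_\emptyset(k)$ and depends only on $y\rest\emptyset$. By \ref{graft}(2) with
$E=\emptyset$, at bounded cost we can add the variable $Y$ to $p_\emptyset$ so
that the law at level $k$ is that of $(\hat x^\emptyset_k(y),y)$. Call this
network $p^+$. With the pull-back of $B^*$ it is a condition stronger than
$(p^*,B^*)$. From now on we work above this condition.

In $\bV[G]$ we have tables $Y(k)\in\cY_k$. Their permutations form a measure
preserving homeomorphism $\pi$ of $\A$. Let
$\hat x^\sigma=\langle\hat x^\sigma_k(Y(k)):k<\omega\rangle$. Fix in $\bV$ an
ordering $\lhd$ of $H$ of type $\omega_1$.

\begin{definition}
\label{U}
In $\bV[G]$, a set $u\in[H]^{\leq n}$ is {\em correct\/} if $G$ uses $p_u$ and
$x_G\rest A_{p_u}=\hat x^{\sigma_u}$. Define $U\subseteq H$ by recursion along
$\lhd$: let $\beta\in U$ if $t_\beta$ has the value $1$ at all levels, and
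$v\cup\{\beta\}$ is correct for every set $v$ of fewer than $n$ earlier members
of $U$.
\end{definition}

The empty set is correct, and therefore all members of $[U]^{\leq n}$ are. We
have to show that $U$ is large.

For a network $q$ let $H_q=\{\alpha:t_\alpha\in A_q\}$. Call $q$
{\em settled\/} if for each $v\in[H_q]^{<n}$, either $p_v\leq^*q$, or $p_v$ and
$q$ have no common $\leq^*$--extension. Every network has a settled
$\leq_0$--extension. Indeed, one $v$ is handled by splicing at a large level,
and \ref{fusion} with bookkeeping handles them all.

\begin{lemma}
\label{plant}
Let $(q,B)\geq(p^+,[p^+])$ with $q$ settled. For almost every $b=a_\beta\in\A$
and every Borel $B'\subseteq B$ of positive measure, some extension of $(q,B')$
forces $\beta\in U$.
\end{lemma}

\begin{proof}
For large $k$ we have $p^+(k)\leq q(k)$, and the rule of $q(k)$ at $S^*$ is
active, with an exceptional set $E_k$ of size at most $K_k$. Its set of tables
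is $\cY_k$, by \ref{rule}(3)(a) and because $Y$ is uniform on $\cY_k$. Since
$\sum_kK_k/N_k<\infty$, almost every $b=a_\beta$ satisfies:
\begin{itemize}
\item $b(k)\notin E_k(k)$ for almost all $k$;
\item $\beta\notin H_q$, and no site of $q$ is in the block of a set containing
$\beta$.
\end{itemize}
Fix such a $b$, and $k_0$ from which on the above statements about levels hold.

Call $v\in[H_q]^{<n}$ {\em alive\/} if $p_v\leq^*q$ and
$\{a_\alpha:\alpha\in v\}\subseteq E_k$ for almost all $k$. Subsets of alive
sets are alive, and so is $\emptyset$. We build a network $q'$. Its new
variables are those of $p_{v\cup\{\beta\}}$ in the block of $v\cup\{\beta\}$,
for alive $v$, together with $t_\beta$ and the $t_\alpha$ for
$\alpha\lhd\beta$, $\alpha\notin H_q$.
\medskip

\noindent{\em Levels $k\geq k_0$.}\quad Run $q(k)$, and let $X$ be the
assignment at the sites properly included in $S^*$. Let $\rho$ be uniform in
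$N_k$ and independent of this run. Put
\[\rho'=\begin{cases}\rho&\mbox{if }\rho\in\pi_Y[E_k(k)],\\
\pi_Y(b(k))&\mbox{otherwise.}\end{cases}\]
By \ref{rule}(3)(a), given $X$ and $Y\rest E_k(k)$, the table $Y$ is uniform
among the tables with that restriction. Consequently
\begin{enumerate}
\item[$(\otimes)$] $\rho'$ and the values of $\xi_Y$ at the tuples containing
$b(k)$ are uniform, mutually independent, and jointly independent of $X$.
\end{enumerate}
For each alive $v$ we define the variables in the block of $u=v\cup\{\beta\}$ as
follows.

{\sc Case 1:} $a_\alpha\in E_k$ for all $\alpha\in v$. Apply the rules of
$p_u(k)$ in this block to the actual values of their inputs, with the seed
$\xi_Y(\langle a_\alpha(k):\alpha\in u\rangle)$. For $v=\emptyset$ let also
$r_\beta=\rho'$.

{\sc Case 2:} otherwise. Choose $\alpha\in v$ with $a_\alpha\notin E_k$, and
give the block the constant values taken from
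$\hat x^{\sigma_u}_k(y_{a_\alpha})$, where $y_{a_\alpha}$ is as in
\ref{rule}(3)(b).

Case 1 applies to at most $(|E_k|+1)^n$ sets. They use distinct entries of
$\xi_Y$, since $a\mapsto a(k)$ is injective on $E'=E_k\cup\{b\}$. So by
$(\otimes)$, $X$ together with the new blocks has the law of a system. This
system consists of the old rules, the template rules in Case 1, and constant
rules in Case 2.

At $S^*$ keep the values of $Y$ and of the old switches, let $t_\beta=1$, and
let the other new switches be $0$. The new blocks are functions of $X$, $\rho$
and $Y\rest E'(k)$. Hence, given $X$ and the new blocks, the probability of
$Y=y$ depends only on $y\rest E'(k)$. Thus \ref{graft}(2) supplies a rule at
$S^*$ with the exceptional set $E'$. Finally graft the rules of $q(k)$ at the
sites not included in $S^*$. The law of $q(k)$ is a marginal of the resulting
law. Moreover, given any values of all the old variables, the event
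\begin{equation}
\label{success}
r_\beta=\pi_Y(b(k))
\end{equation}
has probability $1-|E_k|/N_k\geq1-2^{-k-2}$.
\medskip

\noindent{\em Levels $k<k_0$.}\quad Choose $s\in\prod_{k<k_0}\pos(q(k))$ such
that the section $B'_s$ is positive. Extend $s$ to $s'$ by giving the new blocks
their ideal values, computed from the tables in $s$, and by letting $t_\beta=1$
and the other new switches be $0$. Use trivial extensions for which $s'$ is
possible.
\medskip

The construction has bounded cost. Each alive $v$ falls under Case 1 at almost
all levels. So $q'$ is a network, $q\leq^*q'$, and by $(\otimes)$ also
$p_{v\cup\{\beta\}}\leq^*q'$ for alive $v$. Let $B''$ consist of the points of
$[q']$ which begin with $s'$, project into $B'$, and satisfy \eqref{success} at
all levels $k\geq k_0$. It has positive measure, as $\prod_k(1-2^{-k-2})>0$.

Let $(q',B'')\in G$, and let $v$ be a set of fewer than $n$ members of $U$
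preceding $\beta$. Then $v\subseteq H_q$, as the other earlier switches are $0$.
Since $G$ uses $p_v$ and $q$ is settled, $p_v\leq^*q$. If $a_\alpha\notin E_k$,
then $t_\alpha=1$ has probability at most $1/2$ at level $k$, by
\ref{rule}(3)(b). So by \eqref{point}, for $\alpha\in v$ this happens only for
finitely many $k$. Thus $v$ is alive.

We check by induction on $|v|$ that $v\cup\{\beta\}$ is correct. All its proper
subsets are correct, so only its own block is in question. Below $k_0$ the
values in this block are ideal by the choice of $s'$. In Case 1 the inputs and
the seeds are the ideal ones, using \eqref{success}. In Case 2 we have
$t_\alpha=1$, so $Y(k)=y_{a_\alpha}$, and the constants are the ideal values.
Hence $\beta\in U$.
\end{proof}

\begin{theorem}
\label{increasing}
In $\bV^\bP$, for each $f:\A^n\longrightarrow\omega^\omega$ there are sets
$X_0,\ldots,X_{n-1}$ of outer measure one, a well-ordering $\prec$ of their
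union with $X_0\prec\dots\prec X_{n-1}$, and a Borel function $g$ which agrees
with $f$ on all $\prec$--increasing $n$-tuples.
\end{theorem}

\begin{proof}
As $(p^*,B^*)$ was arbitrary, it suffices to prove this for $\dot f$ above the
condition fixed before \ref{U}.

We claim that each $\{a_\alpha:\alpha\in U\cap H_i\}$ has outer measure one. Let
a condition force that $\dot K\subseteq\A$ is closed and of positive measure. By
\ref{reading} it has an extension $(q,B)$, with $q$ settled, for which there is
a Borel $K\subseteq B\times\A$ with positive vertical sections, whose section at
$x_G\rest A_q$ is forced to be $\dot K$. By Fubini's theorem, the set of $b$ for
which $B'=\{x:(x,b)\in K\}$ is positive has positive measure. So it contains
some $b=a_\beta$ with $\beta\in H_i$ to which \ref{plant} applies. An extension
of $(q,B')$ forces both $\beta\in U$ and $a_\beta\in\dot K$. The claim follows.

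For $\alpha\in U$ we have $r_\alpha=\pi(a_\alpha)$. So the sets
$X_i=\{r_\alpha:\alpha\in U\cap H_i\}$ have outer measure one. Order their union
by the ordinal indices.

Let $\sigma:u_0\longrightarrow\A$ be injective, and let $j$ be least with
$\sigma|\ell_j=\bar\eta_j$. By \ref{template}(2,3), the $k$-th term of
$\hat x^\sigma\rest A_{q_j}$ depends only on $Y(k)$ and $\sigma|\ell_{j'}$, for
any $j'>j$ with $m_{j'}>k$. So it makes sense for $\sigma\in\bV[G]$ too, and it
depends continuously on $\sigma$. Thus
$g_0(\sigma)=F_j(\hat x^\sigma\rest A_{q_j})$ is a Borel function on $\A^{(n)}$.
If $u\in[U]^n$, then $u$ is correct, so $(p_u,[p_u])\in G$ by \eqref{point}. By
\ref{template}(4), $f(r_u)=g_0(\langle a_\alpha:\alpha\in u\rangle)$. Let
$g(x_0,\ldots,x_{n-1})=g_0(\pi^{-1}(x_0),\ldots,\pi^{-1}(x_{n-1}))$ on injective
tuples, and let $g$ be constant elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainN}]
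There is a Borel isomorphism of $\A$ with $\R$ preserving null sets, and every
non-empty Polish space is a continuous image of $\omega^\omega$. So
\ref{increasing} holds for functions from $\R^n$ to any Polish space. This gives
(1). For (2) apply it to
\[\bar x\longmapsto\langle f(x_{e(0)},\ldots,x_{e(n-1)}):e\in n^n\rangle,\]
and let $X$ be $X_0$ without its first $n$ elements. Consider the tuples from $X$
with a given pattern of equalities, having $m$ distinct entries. For each of the
$m!$ ways in which $\prec$ may order the entries, we compute $f$ by sorting them
accordingly, putting the first $n-m$ elements of $X_0$ in front, and applying a
coordinate of $g$. The patterns of equalities partition $\R^n$ into Borel sets,
so $n!$ Borel functions suffice. The value of $\con$ is given by \ref{cardinals}.
\end{proof}

Clause (1) below is the negation, in a strong form, of von Weizs\"acker's
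statement $(\boxtimes)$ from the introduction of \cite{RS}. The one-variable
theorem of \cite{RS} is derived through the measurability of all sup-measurable
functions, that is, of all $f$ such that $x\mapsto f(x,g(x))$ is measurable for
each measurable $g$. Clause (2) shows that it does not imply that statement.

\begin{corollary}
In $\bV^\bP$:
\begin{enumerate}
\item Lebesgue measure on the Borel subsets of $[0,1]$ has an extremal extension
to each larger countably generated $\sigma$--algebra;
\item there is a non-measurable sup-measurable function.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply \ref{mainN} to a function coding the indicators of the generators. We
get $X$ of outer measure one such that each $A$ in the algebra agrees on $X$ with
a Borel set $A'$. Let $\nu(A)$ be the Lebesgue measure of $A'$. This is an
extension with $\nu(A\triangle A')=0$. If $\nu$ is the average of two extensions,
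then both vanish on all the sets $A\triangle A'$, so both equal $\nu$.

(2) By \ref{reading}, \eqref{point} and Fubini's theorem, the ground model points
of a null set of the extension lie in a null set of $\bV$. So a Sierpi\'nski
subset of the plane from $\bV$ remains one. It is non-measurable and meets the
graph of each measurable function in a countable set. Take its indicator.
\end{proof}

\section{The second model: everywhere non-meagre sets}
The plan of the proof stays the same, with countable forcing notions in place of
the measures. No norms are needed.

In this section $\A=2^\omega$. An {\em address of level $k$} is a non-empty
injective tuple of members of $2^k$. The site $\{\alpha\}$ has variables
$r_\alpha(k)$ ($k<\omega$) with values in $2$. Any other site $S$ has variables
$Y_S(k)$, whose values are functions from the addresses of level $k$ to $\omega$,
and switches $t_{S,a}$ ($a\in\A$) with values in $2$. A domain is countable and
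contains all the variables at its sites, except possibly for switches. An
{\em assignment\/} is now a finite partial function which at each $S$ assigns
exactly the $Y_S(k)$ with $k$ below some integer, its {\em height\/} at $S$. A
switch with the value $1$ is {\em on}.

\begin{definition}
A {\em rule\/} at $S$ is a set $R_S$ of assignments to variables of the domain at
sites included in $S$. It contains $\emptyset$ and is closed under giving the
value $0$ to further switches at $S$. The rule at a singleton contains all
assignments at that site. Given rules at all sites of a domain, an assignment $s$
is {\em legal\/} if for every site $S$ of the domain some $s'\in R_S$ is included
in $s$ and has the same part at $S$ as $s$.

A {\em scheme\/} $p$ consists of a domain $A_p$ and rules $R^p_S$ whose set $Q_p$
of legal assignments satisfies:
\begin{enumerate}
\item[(E)] Let $s\in Q_p$ have height $\ell$ at $S$, where $|S|>1$. Call an
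address of level $\ell$ {\em busy\/} if each of its entries is $a\rest\ell$ for
some $a$ with $t_{S,a}$ on in $s$. Then $s$ has a legal extension which assigns
$Y_S(\ell)$, with any prescribed values at the addresses that are not busy, and
otherwise assigns new variables only at sites properly included in $S$.
\end{enumerate}
We order $Q_p$ by inclusion. We write $p\leq q$ if $A_p\subseteq A_q$,
$R_S^p\subseteq R_S^q$ for the sites of $p$, and for every $s\in Q_q$ we have
$s\rest A_p\in Q_p$ and $s$ has a {\em reduct}. A reduct is an extension of
$s\rest A_p$ in $Q_p$, all of whose extensions in $Q_p$ are compatible with $s$
in $Q_q$.
\end{definition}

Thus $Q_p$ is countable, each variable is assigned on a dense set, and $p\leq q$
makes $Q_p$ a complete suborder of $Q_q$. The following is immediate from the
definition of legality.
\begin{enumerate}
\item[$(\odot)$] Suppose that the rules at a family of sites mention only
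variables at these sites, as happens for closed families. Then the part of a
legal assignment at these sites is legal, and it may be replaced by any legal
extension at these sites.
\end{enumerate}
So for closed $\cC$, $p\rest\cC$ is a scheme, $p\rest\cC\leq p$, and $p\leq q$
implies $p\rest\cC\leq q\rest\cC$. The union of an increasing $\omega$--sequence
of schemes is a scheme above all of them, since each of its legal assignments is
legal at some stage.

\begin{lemma}
\label{graftM}
Let $p,q$ be schemes, $\cC$ closed and $p\rest\cC\leq q$. Assume that no site of
$p$ outside $\cC$ is a site of $q$. Adding to $q$ the rules of $p$ outside $\cC$
gives a scheme $p'$ with $p,q\leq p'$.
\end{lemma}

\begin{proof}
Write a legal $s$ as $s_0\cup s_1$, with $s_0\in Q_q$ and $s_1$ at the added
sites. By $(\odot)$, $s_0$ is a reduct to $q$. Clearly $s\rest A_p\in Q_p$. Let
$s_0^*$ be a reduct of $s_0$ to $p\rest\cC$. If $s_0^*\cup s_1\subseteq s'\in Q_p$,
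then $s'\rest\cC$ and $s_0$ have a common extension in $Q_q$, and its union with
$s'$ is legal. So $s_0^*\cup s_1$ is a reduct to $p$.

Property (E) at the sites of $q$ follows from $(\odot)$. At an added site $S$,
restrict everything to the subsets of $S$, obtain $s'$ by applying (E) in $p$ to
the reduct, and amalgamate as above.
\end{proof}

The forcing $\bP'$ consists of the pairs $(p,s)$ with $s\in Q_p$, ordered
coordinatewise. A generic $G$ {\em uses\/} $p$ if $(p,\emptyset)\in G$. Then the
members of $Q_p$ included in the generic assignment $x_G$ form a $Q_p$--generic
filter over $\bV$. Taking the union of a suitable $\omega$--sequence of schemes,
we get the counterpart of \ref{reading}, also for each $\bP'_Z$: given $p$ and
open dense sets $\cD_i$, there is $q\geq p$ such that every $\{s:(q,s)\in\cD_i\}$
is dense in $Q_q$.

Corollary \ref{cardinals} follows for $\bP'$. For the chain condition, the union
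of two conditions isomorphic over their common part extends both, by
\ref{graftM}. For clause (2), restrict a common extension.

Fix $n$, $\dot f$ and $(p^*,s^*)\in\bP'$, and carry out the construction of
Section 4. Use \ref{graftM} for grafting, the order $\leq$ in place of each
$\leq_m$, and unions for limits. The rules of $p_j^\sigma$ form a scheme also when
$\sigma$ is not split, because (E) at a site involves only its subsets, and the
blocks of labels which are not yet split are empty. In \ref{template}(4), reading
now means that for each $i$ the set of $s$ such that $(h_{u_0,u}(q_j),s)$ decides
$\dot f(\dot r_u)(i)$ contains a dense set which, with the values decided, is the
copy of one for $u_0$.

Choose $H_i,a_\alpha,\sigma_u,p_u,S^*,Y,t_\alpha$ and $\lhd$ as in Section 5. Let
$p^+$ be $p_\emptyset$ together with the site $S^*$, with no switches and with
the rule allowing everything. We work above $(p^+,s^*)$.

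It remains to say how $Y$ simulates the template. Let $\sigma$ be a label on
$u\neq\emptyset$. Its {\em own\/} variables are the variables of $p^\sigma$ in the
block of $u$, except for the $r_\alpha(k)$ when $u=\{\alpha\}$. The remaining
variables of $p^\sigma$ are its {\em base\/} variables. A {\em move\/} for $u$ is a
pair $(j,s)$ such that $s\in Q_{p_j^\tau}$ for some label $\tau$ on $u$. There are
countably many moves. The move is {\em admissible for $\sigma$} if $\sigma$ is
$\ell_j$--split and $s\in Q_{p_j^\sigma}$. This depends only on $\sigma|\ell_j$, and
the assignments occurring in admissible moves are exactly the members of
$Q_{p^\sigma}$. Let natural numbers code all pairs consisting of a bit and a move,
compatibly with the maps $h_{u,v}$.

\begin{definition}
Let $y=\langle y(k):k<\ell\rangle$, $\ell\leq\omega$, be a sequence of values for $Y$.
\begin{enumerate}
\item Given values of the base variables, the {\em run\/} of $y$ at $\sigma$ starts
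with the empty {\em state}. For each successive $k<\ell$ such that $\sigma$ is
$k$--split, it reads the move $(j,s')$ coded by $y(k)(\sigma|k)$. If the move is
admissible, the base part of $s'$ agrees with the given values, and the own part
of $s'$ extends the state, then that own part becomes the new state.
\item For $a\in\A$ and $k<\ell$, let $\pi_y(a)(k)$ be the sum modulo $2$ of $a(k)$
and the bit coded by $y(k)(\langle a\rest k\rangle)$.
\item Let $\ell<\omega$. An assignment $s$ {\em follows $y$ at $\sigma$} if it assigns
all base variables of the admissible moves read, includes the final state of the
resulting run, and, when $u=\{\alpha\}$, has $r_\alpha(k)=\pi_y(\sigma(\alpha))(k)$
for $k<\ell$. It follows $y$ {\em exactly\/} if, in addition, it assigns nothing in
the block of $u$ besides that state and these values $r_\alpha(k)$.
\end{enumerate}
\end{definition}

If $s$ follows $y$, then so does each extension of $s$.

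\begin{lemma}
\label{runs}
Let $e$ be a scheme, and let $\cW$ be a finite set of labels with distinct non-empty
domains. Assume for each $\sigma\in\cW$ that $p^\sigma\leq e$, and that $e$ and
$p^\sigma$ coincide in the block of the domain of $\sigma$. Let $s\in Q_e$ and let $y$
have finite length $\ell$.
\begin{enumerate}
\item If at each $\sigma\in\cW$, $s$ exactly follows some initial segment of $y$, then
a legal extension of $s$ follows $y$ at all $\sigma\in\cW$.
\item Suppose that $s$ follows $y$ at all $\sigma\in\cW$, and that the $\sigma|\ell$ are
distinct addresses. Then there are $\ell'>\ell$, an extension $s'$ of $s$ by values
$r_\alpha(k)$ belonging to the one-point labels in $\cW$, and values at the addresses
$\sigma|k$ ($\sigma\in\cW$, $\ell\leq k<\ell'$), such that $s'$ exactly follows, at all
$\sigma\in\cW$, every extension of $y$ of length $\ell'$ having these values.
\end{enumerate}
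\end{lemma}

\begin{proof}
(1) Treat the labels in order of size. For a label on $\{\alpha\}$, first assign the
missing $r_\alpha(k)$, $k<\ell$, as required. Next, for any label on $u$, assign the
base variables of the admissible moves read. By (E) this can be done without
touching own variables, or blocks other than those of subsets of $u$. The run passes
through the present own part. So its final state is either that part, or the larger
own part of an admissible move whose base part is already included in our
assignment. Adding this state preserves legality.

(2) Take $\ell'>\ell$ above the indices of the relevant assigned $r_\alpha(k)$, and
assign the missing ones below $\ell'$. At each address $\sigma|k$ prescribe an
admissible move with the assignment $s\rest A_{p^\sigma}$ and, for a one-point label,
the bit which gives the assigned value of $r_\alpha(k)$.
\end{proof}

In $\bV[G]$ the map $\pi=\pi_Y$ is a homeomorphism of $\A$. For labels $\sigma\in\bV$
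define the ideal assignment $\hat x^\sigma$ by induction on the size of the domain.
Let $\hat x^\emptyset=x_G\rest A_{p_\emptyset}$. Otherwise take the base values from the
smaller labels and from $r_\alpha=\pi(\sigma(\alpha))$, and add the union of the states
of the run of $Y$ at $\sigma$.

\begin{lemma}
\label{ideal}
The members of $Q_{p^\sigma}$ included in $\hat x^\sigma$ meet every dense subset from
$\bV$. In particular $\hat x^\sigma$ assigns all variables of $p^\sigma$. Each of its
values is shared by $\hat x^\tau$ for all labels $\tau\in\bV$ on the same domain which
are close enough to $\sigma$.
\end{lemma}

\begin{proof}
We use induction on the size of $\sigma$. Take a dense subset of $Q_{p^\sigma}$ and a
member $(s_0,y)$ of $Q_{p^+}$, with $y$ so long that $\sigma$ is split at its length.
Let $e=p^\sigma$, and let $\cW$ consist of the non-empty restrictions of $\sigma$. By
\ref{runs}(1) extend $s_0$ to follow $y$, and then extend it to some $s$ in the dense
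set. By \ref{runs}(2) some $s'\supseteq s$ exactly follows some $y'\supseteq y$ at all
members of $\cW$. Then $(s\rest A_{p_\emptyset},y')$ forces $s\subseteq\hat x^\sigma$.

Each value appears after finitely many steps of a run. These steps depend on
finitely many digits of $\sigma$ and on finitely many base values. So the last
assertion follows by induction too.
\end{proof}

Define correct sets and $U$ as in \ref{U}, with the demand that $t_\beta$ is on. Define
$H_q$ and settled schemes as before, using $\leq$. Every scheme has a settled
extension.

\begin{lemma}
\label{plantM}
Let $q\geq p^+$ be settled. For all but countably many $\beta\in H$, each condition
$(q,s_0)$ has an extension forcing $\beta\in U$.
\end{lemma}

\begin{proof}
Let $\beta\notin H_q$ be such that no site of $q$ is in the block of a set containing
$\beta$. Call $v\in[H_q]^{<n}$ alive if $p_v\leq q$. Take the part of $q$ at the sites
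properly included in $S^*$, and add the block of $v\cup\{\beta\}$ from
$p_{v\cup\{\beta\}}$ for every alive $v$. By \ref{graftM}, applied to each $v$ separately,
and by $(\odot)$, the result is a scheme $e$ above all these $p_{v\cup\{\beta\}}$.

At $S^*$ add the switches $t_\beta$ and $t_\alpha$ for $\alpha\lhd\beta$, $\alpha\notin H_q$.
For an assignment $s$, let $y_s$ be its sequence of values of $Y$, and let $\cW_s$ consist
of the $\sigma_{v\cup\{\beta\}}$ such that $v$ is alive and the $t_\alpha$, $\alpha\in v$, are
on in $s$. The new rule at $S^*$ consists of the assignments $s$ such that
\begin{itemize}
\item $s\rest A_q$ has a witness to legality at $S^*$ in the old rule;
\item no new switch other than $t_\beta$ is on;
\item if $t_\beta$ is on, then the reals $a_\alpha$ with $t_\alpha$ on have distinct
restrictions to the length of $y_s$, and $s$ follows $y_s$ at all members of $\cW_s$.
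\end{itemize}
Let $q'$ consist of $e$ and this rule. It satisfies (E) at $S^*$. Indeed, if $t_\beta$ is
on, the next addresses of the labels in $\cW_s$ are distinct and are not busy in the
sense of $q$. Prescribe there a move with the empty assignment and, for
$\sigma_{\{\beta\}}$, the appropriate bit, assigning the next $r_\beta(k)$ if necessary. Then
apply (E) in $q$. If $t_\beta$ is not on, apply (E) in $q$ directly.

We show that $q\rest S^*\leq q'$. Let $s\in Q_{q'}$. If $t_\beta$ is not on, then
$s\rest A_q$ is a reduct. Otherwise extend $s$ in two steps. First, whenever $s$ assigns a
variable in the block of $v\cup\{\beta\}$, give the value $0$ to all unassigned $t_\alpha$
with $\alpha\in v$. Second, use \ref{runs}(2) and (E) in $q$ to arrange that $s$ follows
$y_s$ exactly at all members of $\cW_s$. This is possible because the prescribed addresses
are not busy in the sense of $q$, and (E) in $q$ does not touch the new blocks.

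Now $s\rest A_q$ is a reduct. To see this, let $s'$ extend it in $Q_{q\rest S^*}$. By (E) we
may assume that $y_{s'}$ is long enough to separate $a_\beta$ and the $a_\alpha$ with
$t_\alpha$ on. At the labels in $\cW_s$, the assignment $s\cup s'$ exactly follows $y_s$. By
the first step it assigns nothing in the blocks of the other labels in $\cW_{s'}$, so there
it exactly follows the empty sequence. Applying \ref{runs}(1) to its part in $Q_e$ gives a
legal extension of $s\cup s'$, as required.

The same application of \ref{runs}(1), starting with nothing assigned in the new blocks,
extends $s_0\rest S^*$ to a member of $Q_{q'}$ with $t_\beta$ on. Grafting the rest of $q$ and
adding the rest of $s_0$, we obtain an extension of $(q,s_0)$. Let it belong to $G$, and let
$v$ be a set of fewer than $n$ members of $U$ preceding $\beta$. Then $v\subseteq H_q$, and $v$
is alive because $q$ is settled. By the new rule, $x_G$ follows every finite initial segment
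of $Y$ at $\sigma_{v\cup\{\beta\}}$. By induction on $|v|$ the base values are ideal, so $x_G$
includes all the states of the ideal run. By \ref{ideal}, $v\cup\{\beta\}$ is correct. Hence
$\beta\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainM}]
Let $\dot K_m$ ($m<\omega$) name closed nowhere dense sets, and let $O\subseteq\A$ be basic
open. Any condition extends to some $(q,s)$, with $q$ settled, such that the trees of the
$\dot K_m$ are given by $Q_q$--names. As $Q_q$ is countable, for comeagre many $b$ in $\bV$ the
condition $(q,s)$ forces $b\notin\bigcup_m\dot K_m$. For each $i<n$ we can choose such a
$b=a_\beta\in O$, with $\beta\in H_i$, to which \ref{plantM} applies. So the sets
\[X_i=\{r_\alpha:\alpha\in U\cap H_i\}=\pi[\{a_\alpha:\alpha\in U\cap H_i\}]\]
are everywhere non-meagre.

For a label $\sigma\in\bV$ on $u_0$, let $j$ be least with $\sigma|\ell_j=\bar\eta_j$. By
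\ref{ideal} and $q_j\leq p^\sigma$, the assignment $\hat x^\sigma\rest A_{q_j}$ is generic for
$Q_{q_j}$. Let $g_0(\sigma)$ be the value which the reading by $q_j$ gives for it. Each digit of
$g_0(\sigma)$ is determined by a finite part of $\hat x^\sigma$. So by \ref{ideal}, $g_0$ is
continuous on $(\A\cap\bV)^{(n)}$. For $u\in[U]^n$, correctness gives
$f(r_u)=g_0(\langle a_\alpha:\alpha\in u\rangle)$. Composing with $\pi^{-1}$ in each coordinate,
we get a continuous function on $(\bigcup_iX_i)^{(n)}$ which agrees with $f$ on the tuples with
increasing indices.

The irrationals are homeomorphic to a co-countable subset of $\A$, so the same holds for
functions from $\R^n$ to any Polish space. This gives (1). For (2), apply it to
$\bar x\mapsto\langle f(x_{e(0)},\ldots,x_{e(n-1)}):e\mbox{ a permutation of }n\rangle$, take
$X=X_0$, and use one covering function for each way of sorting a tuple.
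\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, {\em On the consistency of some
partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real
order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

\bibitem{Bl} H. Blumberg, {\em New properties of all real functions}, Trans. Amer. Math.
Soc. 24 (1922), 113--128.

\bibitem{Je} T. Jech, {\em The Axiom of Choice}, North-Holland, 1973.

\bibitem{KS} J. Kellner and S. Shelah, {\em Creature forcing and large continuum: the joy
of halving}, Arch. Math. Logic 51 (2012), 49--70.

\bibitem{LZ} C. Lambie-Hanson and A. Zucker, {\em Polish space partition principles and
the Halpern--L\"auchli theorem}, arXiv:2209.04859.

\bibitem{RaSh} M. Rabus and S. Shelah, {\em Covering a function on the plane by two
continuous functions on an uncountable square -- the consistency}, Ann. Pure Appl. Logic
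103 (2000), 229--240.

\bibitem{RS470} A. Ros{\l}anowski and S. Shelah, {\em Norms on possibilities I: forcing
with trees and creatures}, Mem. Amer. Math. Soc. 141 (1999), no. 671.

\bibitem{RS} A. Ros{\l}anowski and S. Shelah, {\em Measured creatures}, Israel J. Math. 151
(2006), 61--110; arXiv:math/0010070.

\bibitem{ShII} S. Shelah, {\em Strong partition relations below the power set:
consistency. Was Sierpi\'nski right? II}, in: Sets, Graphs and Numbers (Budapest, 1991),
Colloq. Math. Soc. J\'anos Bolyai 60, 1992.

\bibitem{Sh473} S. Shelah, {\em Possibly every real function is continuous on a non-meagre
set}, Publ. Inst. Math. (Beograd) (N.S.) 57(71) (1995), 47--60.

\bibitem{Sh1258} S. Shelah, {\em Consistency of square bracket partition relation},
arXiv:2601.02923.

\bibitem{We} H. von Weizs\"acker, {\em Remark on extremal measure extensions}, in: Measure
Theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980.

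\end{thebibliography}

\end{document}
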